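\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\trans}{^{\intercal}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A direct solution of the linear quadratic conditional McKean--Vlasov
control problem with random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
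\maketitle

\begin{abstract}
We give a short proof of Pham's theorem on linear quadratic control of a
conditional McKean--Vlasov equation whose coefficients are adapted to the common
noise. The optimal control is obtained first, by minimization in a Hilbert space.
The solutions of the backward equations are then read off from the optimal state
and its adjoint. Only It\^o calculus and linear equations are used. In
particular, solvability of the backward stochastic Riccati equation is proved
and not quoted. The original statement needs corrections concerning degeneracy,
integrability and the uniqueness class. We prove the corrected statement, and
show by examples that each correction is needed.
\end{abstract}

\section{Introduction and problem formulation}

Let $W,W^0$ be independent real Brownian motions, and $\xi_0$ an independent
square integrable random vector in $\R^d$. Write $\F^0=(\Fc^0_t)$ and
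$\F=(\Fc_t)$ for the augmented filtrations generated by $W^0$ and by
$(\xi_0,W,W^0)$. The controls form the Hilbert space $\Ac$ of
$\F^0$-progressive, $\R^m$-valued processes with
$\E\int_0^T|\alpha_t|^2dt<\infty$. The state $X$ and its conditional mean
$x_t=\E[X_t|W^0]$ obey
\begin{equation}\label{X}
\begin{split}
dX={}&(b^0+BX+\bar Bx+C\alpha)\,dt+(\gamma+DX+\bar Dx+F\alpha)\,dW\\
&+(\gamma^0+D^0X+\bar D^0x+F^0\alpha)\,dW^0,\qquad X_0=\xi_0,
\end{split}
\end{equation}
and the problem is to compute $V_0=\inf_{\alpha\in\Ac}J(\alpha)$, where
\[
J(\alpha)=\E\Big[\int_0^T\big(X\trans QX+x\trans\bar Qx+M\trans X
+\alpha\trans N\alpha\big)dt+X_T\trans PX_T+x_T\trans\bar Px_T+L\trans X_T\Big].
\]
The coefficients are $\F^0$-progressive, except for $P,\bar P,L$, which are
$\Fc^0_T$-measurable. All matrix coefficients are bounded, and
$Q,\bar Q,N,P,\bar P$ are symmetric. The vector coefficients satisfy
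\[
\E\zeta<\infty,\qquad
\zeta:=|L|^2+\int_0^T\big(|b^0|^2+|\gamma|^2+|\gamma^0|^2+|M|^2\big)dt .
\]
This is the problem LQCMKV1 of Pham \cite{pham}. The main theorem of that paper
(Theorem 3.1 there) asserts that a system of four backward stochastic
differential equations (BSDEs), with unknowns $K,\Lambda,Y,\chi$, is uniquely
solvable and provides an optimal feedback.

The proof in \cite{pham} lifts the problem to the space of probability measures.
It uses Lions derivatives, an It\^o formula for flows of conditional laws and a
verification theorem. The passage to measures can be avoided by separating $X$
into its mean and its fluctuation, as in Yong \cite{yong}. Hounkpe, Firoozi and
Gao \cite{hfg} do this with random coefficients, for a model with additive
noise. Two difficulties remain after this separation. The equation for $\Lambda$
is Bismut's backward stochastic Riccati equation \cite{bismut}, for which
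\cite{pham} quotes Tang \cite{tang03}. Other proofs of Tang's theorem use dynamic
programming and the Doob--Meyer decomposition \cite{tang15}, or a study of the
value flow and of stopped control problems \cite{sxy}. The equation for $Y$ is
linear but has unbounded coefficients, and calls for a separate result such as
that of Kohlmann and Tang \cite{kt}. See \cite{lt} for a recent account of these
two results.

We use neither of them. The optimal state $x$ and its adjoint $p$ exist by the
Lax--Milgram lemma, and we \emph{define} $\Lambda$ and $Y$ through
$p=2\Lambda x+Y$. Two observations keep the proof short. First, in the
homogeneous problem $|p|^2\le\kappa\,p\trans x$, and this bounds $\Lambda$
without any dynamic programming. Second, the optimality conditions say exactly
that the gradient of one quadratic polynomial vanishes along the trajectory.
This single computation gives the equations for $\Lambda$, $Y$ and $\chi$, the
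feedback formula, and the uniqueness of $\Lambda$.

Several ingredients are borrowed. The Hilbert space argument and the adjoint
process go back to \cite{bismut}. The closest earlier proof is \cite{tang03},
from which we take the idea of writing $\Lambda$ as adjoint times inverse state,
and of excluding a singular time by an a priori bound on its martingale part.
The energy identity is the usual one for monotone forward-backward equations
\cite{hp}, and admissibility of a feedback is checked as in \cite{tang15}.

Taken literally, the theorem of \cite{pham} is false. We amend it in three
respects.
\begin{itemize}
\item[(a)] We assume that $N+F\trans KF$ is uniformly positive, which is the
condition used in the proof in \cite{pham}. It is claimed there to follow from
each of several hypotheses. One of these, based on positivity of $Q$, is not
sufficient, and nondegeneracy of $F$ has to mean $F\trans F\ge\delta I$.
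\item[(b)] The process $\chi$ is of class (D). It has an integrable supremum
when $\E[\zeta\log^+\zeta]<\infty$, but not in general.
\item[(c)] Uniqueness holds among solutions with $\Lambda\ge0$, as in the result
quoted from \cite{tang03}, but not among all bounded solutions.
\end{itemize}
Everything else in the theorem is proved as stated.

Section 2 removes the mean-field interaction and solves the resulting problem in
open loop. Section 3 constructs the solution of the backward system and ends
with the theorem. Section 4 contains the counterexamples behind (a)--(c).

\medskip
\noindent{\bf Notations.} We put $\hat B=B+\bar B$, and define
$\hat D,\hat D^0,\hat Q,\hat P$ likewise. $\Sb^d$ is the space of symmetric
matrices, $|\cdot|$ is the Euclidean norm, and $\E_t=\E[\cdot|\Fc^0_t]$. We write
$L^2$ for the progressive processes with $\E\int_0^T|u|^2dt<\infty$, and $\Sc^k$
for the continuous adapted processes with $\E\sup_t|u_t|^k<\infty$. A progressive
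process is \emph{pathwise $L^2$} if $\int_0^T|u|^2dt<\infty$ a.s. The letter
$\kappa$ denotes a constant that may change from line to line. The problem is
\emph{homogeneous} when $b^0,\gamma,\gamma^0,M,L$ are replaced by $0$.

\section{Preliminaries}

Besides It\^o's formula, we use martingale representation in $\F^0$, Doob's
$L\log L$ inequality \cite{ry}, and the following textbook facts.
\begin{itemize}
\item[{\bf (F1)}] If $G,G^0,u,u^0$ are pathwise $L^2$, the equation
$dx=(Gx+u)dt+(G^0x+u^0)dW^0$ has a unique solution from each $x_0\in\R^d$
\cite[Chapter V]{protter}. If $G,G^0$ are bounded and $u,u^0\in L^2$, then
\[
\E_t\sup_{s\ge t}|x_s|^2\le\kappa\Big(|x_t|^2+\E_t\int_t^T(|u|^2+|u^0|^2)ds\Big).
\]
The same is true in $\F$ with an additional $dW$ term.
\item[{\bf (F2)}] Let $f_t(p,q)$ be linear with bounded coefficients,
$\varphi\in L^2$ and $\eta\in L^2(\Fc^0_T)$. The BSDE
$dp=-(f(p,q)+\varphi)dt+q\,dW^0$, $p_T=\eta$, has exactly one solution with
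$p\in\Sc^2$ and $q$ pathwise $L^2$. Moreover $q\in L^2$ and
$|p_t|^2\le\kappa\,\E_t[|\eta|^2+\int_t^T|\varphi|^2ds]$; see \cite{epq,bdhps}.
\end{itemize}
We assume throughout, as in \cite{pham}:

\medskip
\noindent{\bf (H1)}\quad $Q,\hat Q,P,\hat P,N\ge0$.

\medskip
The first equation of the backward system is linear, with values in $\Sb^d$:
\begin{equation}\label{K}
\begin{split}
dK={}&-\big[Q+B\trans K+KB+D\trans KD+(D^0)\trans KD^0
+(D^0)\trans Z^K+Z^KD^0\big]dt\\
&+Z^KdW^0,\qquad K_T=P.
\end{split}
\end{equation}
By (F2) it has a unique bounded solution $K$, and $Z^K\in L^2$. For
$(x,a)\in\R^d\times\R^m$, set
\begin{gather*}
b(x,a)=b^0+\hat Bx+Ca,\qquad \sigma(x,a)=\gamma+\hat Dx+Fa,\qquad
\sigma^0(x,a)=\gamma^0+\hat D^0x+F^0a,\\
\ell(x,a)=x\trans\hat Qx+M\trans x+a\trans Na+\sigma(x,a)\trans K\sigma(x,a),
\qquad g(x)=x\trans\hat Px+L\trans x .
\end{gather*}

\begin{Lemma}\label{reduce}
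{\rm(i)} $K\ge0$, and $K$ is uniformly positive if $P$ is.

\noindent{\rm(ii)} For $\alpha\in\Ac$, the conditional mean solves
\begin{equation}\label{x}
dx=b(x,\alpha)\,dt+\sigma^0(x,\alpha)\,dW^0
\end{equation}
with $x_0=\E\xi_0$, and
$J(\alpha)=\E[(\xi_0-x_0)\trans K_0(\xi_0-x_0)]+\bar J(\alpha)$, where
\[
\bar J(\alpha)=\E\Big[\int_0^T\ell(x,\alpha)\,dt+g(x_T)\Big].
\]
\end{Lemma}

\begin{proof}
Let $d\xi=B\xi\,ds+(D\xi+u)dW+D^0\xi\,dW^0$ on $[t,T]$, with $u\in L^2$ and
$\xi_t$ square integrable. By \eqref{K}, the drift of $\xi\trans K\xi$ is
$-\xi\trans Q\xi+2\xi\trans D\trans Ku+u\trans Ku$. This drift is integrable and
$\xi\trans K\xi\in\Sc^1$, so
\begin{equation}\label{lyap}
\E\Big[\xi_T\trans P\xi_T+\int_t^T\xi\trans Q\xi\,ds\,\Big|\,\Fc_t\Big]
=\xi_t\trans K_t\xi_t
+\E\Big[\int_t^T(2\xi\trans D\trans Ku+u\trans Ku)\,ds\,\Big|\,\Fc_t\Big].
\end{equation}
Take $u=0$ and $\xi_t=v\in\R^d$. The drift of $|\xi|^2$ is at least
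$-\kappa|\xi|^2$, whence $\E[|\xi_T|^2|\Fc_t]\ge e^{-\kappa T}|v|^2$. Both claims
of (i) now follow from \eqref{lyap}.

Conditioning on $W^0$ removes the $dW$ integral in \eqref{X} and commutes with
the other two integrals \cite[Chapter 3]{bc}. This gives \eqref{x}. Hence
$\xi=X-x$ is a process of the above form, with $u=\sigma(x,\alpha)$. Insert
$X=x+\xi$ in $J$ and use \eqref{lyap} with $t=0$. The terms linear in $\xi$ have
zero mean because $\E[\xi_s|W^0]=0$, and (ii) follows.
\end{proof}

Our second assumption, in force until the end of Section 3, is:

\medskip
\noindent{\bf (H2$'$)}\quad $N+F\trans KF\ge\delta I$ for some $\delta>0$.

\medskip
\noindent By Lemma \ref{reduce}(i), it holds if $N$ is uniformly positive, and
also if $P$ and $F\trans F$ are uniformly positive. These are the alternatives of
assumption (H2) in \cite{pham} under which the theorem survives; see Section
\ref{exdeg}.

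From now on everything is $\F^0$-adapted, and ``state'' refers to \eqref{x},
started from any $x_0\in\R^d$. Let $\ell^0\ge0$ be the quadratic part of $\ell$.
Given a pathwise $L^2$ process $\alpha$ with state $x$, put
$\tilde\alpha=\alpha+(N+F\trans KF)^{-1}F\trans K\hat Dx$. Completing the square
in $a$ gives $\ell^0(x,\alpha)\ge\delta|\tilde\alpha|^2$. Written in terms of
$\tilde\alpha$, equation \eqref{x} still has bounded matrix coefficients. So by
(F1), if $\E\int_0^T\ell^0(x,\alpha)dt<\infty$, then $\alpha\in\Ac$ and
\begin{equation}\label{coer}
\E_t\Big[\sup_{s\ge t}|x_s|^2+\int_t^T|\alpha|^2ds\Big]
\le\kappa\Big(|x_t|^2+\E_t\Big[\zeta+\int_t^T\ell^0(x,\alpha)\,ds\Big]\Big).
\end{equation}

Let $H=\ell(x,a)+p\trans b(x,a)+q\trans\sigma^0(x,a)$. By (F2), each
$\alpha\in\Ac$ has an \emph{adjoint} $(p,q)$, which solves the first equation of
\begin{equation}\label{opt}
dp=-\partial_xH(x,\alpha,p,q)\,dt+q\,dW^0,\qquad\quad \partial_aH(x,\alpha,p,q)=0
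\end{equation}
with $p_T=\nabla g(x_T)$.

\begin{Lemma}\label{open}
{\rm(i)} $\bar J$ has a unique minimizer. It is the only $\alpha\in\Ac$ whose
adjoint also satisfies the second equation of \eqref{opt}.

\noindent{\rm(ii)} In the homogeneous problem, the optimal state and its adjoint
are $\bx_tx_0$ and $\bp_tx_0$, for matrix processes $\bx,\bp\in\Sc^2$ with
$\bx_0=I$. Almost surely, for all $t\in[0,T]$ and $v\in\R^d$,
\[
\bx_t\trans\bp_t\ \text{ is symmetric and nonnegative},\qquad
|\bp_tv|\le\kappa|\bx_tv| .
\]
\end{Lemma}

\begin{proof}
Let $\alpha\in\Ac$ have state $x$ and adjoint $(p,q)$, and let $x'$ be a
homogeneous state with control $\alpha'\in\Ac$. It\^o's formula for
$p\trans x'\in\Sc^1$ gives
\begin{equation}\label{dual}
p_t\trans x'_t+\E_t\int_t^T(\partial_aH)\trans\alpha'\,ds
=\E_t\Big[\int_t^T\nabla\ell(x,\alpha)\cdot(x',\alpha')\,ds
+\nabla g(x_T)\trans x'_T\Big].
\end{equation}

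(i) The functional $\bar J$ is continuous and quadratic on $\Ac$. Its quadratic
part is the homogeneous cost from $x_0=0$, which is coercive by \eqref{coer}. By
the Lax--Milgram lemma, $\bar J$ has exactly one critical point, and this is its
minimizer. For $t=0$ and $x'_0=0$, \eqref{dual} says that the gradient of
$\bar J$ is $\partial_aH$.

(ii) The system \eqref{x}, \eqref{opt} is now linear and uniquely solvable, so
its solution is linear in $x_0$. Apply \eqref{dual} to two such solutions. The
right-hand side is symmetric in them, so $\bx_t\trans\bp_t$ is symmetric. Taking
the two solutions equal, we get
\[
p_t\trans x_t=2\,\E_t\Big[\int_t^T\ell^0(x,\alpha)\,ds+x_T\trans\hat Px_T\Big]\ge0 .
\]
A bounded nonnegative quadratic form $h$ satisfies $|\nabla h|^2\le\kappa h$.
Therefore (F2) yields
\[
|p_t|^2\le\kappa\,\E_t\Big[\int_t^T|\partial_x\ell^0(x,\alpha)|^2ds
+|\hat Px_T|^2\Big]\le\kappa\,p_t\trans x_t\le\kappa|p_t||x_t| .
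\]
By continuity, the null set can be chosen independent of $t$ and $x_0$.
\end{proof}

\section{Backward stochastic Riccati equations}

As in \cite{pham}, we associate with $(\Lambda,Z^\Lambda,Y,Z^Y)$ the quantities
\begin{align*}
\Psi&=\hat Q+\hat D\trans K\hat D+\hat B\trans\Lambda+\Lambda\hat B
+(\hat D^0)\trans\Lambda\hat D^0+(\hat D^0)\trans Z^\Lambda+Z^\Lambda\hat D^0,\\
U&=\hat D\trans KF+(\hat D^0)\trans\Lambda F^0+\Lambda C+Z^\Lambda F^0,\\
\Gamma&=N+F\trans KF+(F^0)\trans\Lambda F^0,\\
\Theta&=M+\hat B\trans Y+2\Lambda b^0+2\hat D\trans K\gamma
+2(\hat D^0)\trans\Lambda\gamma^0+(\hat D^0)\trans Z^Y+2Z^\Lambda\gamma^0,\\
R&=2F\trans K\gamma+2(F^0)\trans\Lambda\gamma^0+C\trans Y+(F^0)\trans Z^Y,\\
\Delta&=Y\trans b^0+\gamma\trans K\gamma+(\gamma^0)\trans\Lambda\gamma^0
+(Z^Y)\trans\gamma^0 .
\end{align*}
Note that $\Lambda\ge0$ implies $\Gamma\ge\delta I$. The remaining equations of
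the system are
\begin{align}
d\Lambda&=-\big[\Psi-U\Gamma^{-1}U\trans\big]dt+Z^\Lambda dW^0,
&\Lambda_T&=\hat P,\label{Lam}\\
dY&=-\big[\Theta-U\Gamma^{-1}R\big]dt+Z^YdW^0,&Y_T&=L,\label{Y}\\
d\chi&=-\big[\Delta-\tfrac14R\trans\Gamma^{-1}R\big]dt+Z^\chi dW^0,
&\chi_T&=0.\label{chi}
\end{align}

\begin{Definition}
A solution of the backward system consists of $\F^0$-It\^o processes
$K,\Lambda,Y,\chi$, with values in $\Sb^d,\Sb^d,\R^d,\R$ and pathwise $L^2$
integrands $Z^K,Z^\Lambda,Z^Y,Z^\chi$, such that $\Gamma>0$ and \eqref{K},
\eqref{Lam}--\eqref{chi} hold.
\end{Definition}

The next lemma contains all the algebra. It holds on any stochastic interval,
and its identities are understood $dt\otimes d\Pb$-a.e.

\begin{Lemma}\label{alg}
Let $d\Lambda=\dot\Lambda\,dt+Z^\Lambda dW^0$ and $dY=\dot Y dt+Z^YdW^0$ be any
It\^o processes in $\Sb^d$ and $\R^d$, with $\Lambda\ge0$. Define
\[
e^\Lambda=\dot\Lambda+\Psi-U\Gamma^{-1}U\trans,\qquad
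e^Y=\dot Y+\Theta-U\Gamma^{-1}R,\qquad
\hat a(x)=-\Gamma^{-1}\big(U\trans x+\tfrac12R\big).
\]
Let $x$ be the state of a pathwise $L^2$ control $\alpha$.
\begin{itemize}
\item[{\rm(i)}] The drift of
$x\trans\Lambda x+Y\trans x+\int_0^\cdot\ell(x,\alpha)ds$ is $\Dc(x,\alpha)$,
where
\[
\Dc(x,a)=x\trans e^\Lambda x+x\trans e^Y+\Delta-\tfrac14R\trans\Gamma^{-1}R
+(a-\hat a(x))\trans\Gamma(a-\hat a(x)).
\]
\item[{\rm(ii)}] The process $p=2\Lambda x+Y$ and its $dW^0$ integrand $q$ satisfy
\eqref{opt} if and only if
\[
\alpha=\hat a(x)\qquad\text{and}\qquad 2e^\Lambda x+e^Y=0 .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
By It\^o's formula, the drift in (i) is the value at $(x,\alpha)$ of the
polynomial
\begin{equation}\label{D}
\ell+x\trans\dot\Lambda x+\dot Y\trans x+(2\Lambda x+Y)\trans b
+(2Z^\Lambda x+Z^Y)\trans\sigma^0+(\sigma^0)\trans\Lambda\sigma^0 .
\end{equation}
Expanded in $(x,a)$, this is
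$x\trans(\dot\Lambda+\Psi)x+2x\trans Ua+a\trans\Gamma a
+(\dot Y+\Theta)\trans x+R\trans a+\Delta$.
Completing the square in $a$ gives $\Dc$.

The process $p$ has drift
$\dot p=2\dot\Lambda x+\dot Y+2\Lambda b+2Z^\Lambda\sigma^0$ and integrand
$q=2Z^\Lambda x+Z^Y+2\Lambda\sigma^0$. Differentiating \eqref{D}, we find
\[
\partial_x\Dc=\dot p+\partial_xH,\qquad\partial_a\Dc=\partial_aH .
\]
Thus \eqref{opt} means $\nabla\Dc(x,\alpha)=0$, and (ii) is read off from the
formula in (i).
\end{proof}

In the homogeneous problem we apply the lemma with $Y=0$. Then
$\Theta,R,\Delta,e^Y$ vanish, and under the feedback $\hat a$ the state equation
becomes $dx=Gx\,dt+G^0x\,dW^0$, with
\[
G=\hat B-C\Gamma^{-1}U\trans,\qquad G^0=\hat D^0-F^0\Gamma^{-1}U\trans .
\]

\begin{Proposition}\label{ric}
The matrix $\bx_t$ is invertible for all $t\in[0,T]$ a.s., and
$\Lambda=\frac12\bp\bx^{-1}$ is the unique bounded nonnegative solution of
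\eqref{Lam}. Moreover $Z^\Lambda\in L^2$ and $d\bx=G\bx\,dt+G^0\bx\,dW^0$.
\end{Proposition}

\begin{proof}
\emph{Existence.} For $n\ge2$, let $\tau_n=\inf\{t:\det\bx_t\le1/n\}\wedge T$,
and let $\tau=\lim_n\tau_n$. On each $[0,\tau_n]$,
\[
\Lambda:=\tfrac12\bp\bx^{-1}=\tfrac12(\bx^{-1})\trans(\bx\trans\bp)\bx^{-1}
\]
is an It\^o process. By Lemma \ref{open}(ii) it is symmetric, nonnegative and
bounded uniformly in $n$. Apply Lemma \ref{alg}(ii) to the columns of
$\bp=2\Lambda\bx$. We obtain the stated equation for $\bx$, and
$e^\Lambda\bx=0$. Hence $e^\Lambda=0$, that is, $\Lambda$ has the dynamics
\eqref{Lam} on $[0,\tau_n]$.

The quadratic term of \eqref{Lam} has a favourable sign, since $\Lambda\ge0$.
Indeed, the drift of $|\Lambda|^2$ is
\[
|Z^\Lambda|^2-2\tr(\Lambda\Psi)+2\tr(\Lambda U\Gamma^{-1}U\trans)
\ \ge\ |Z^\Lambda|^2-\kappa(1+|Z^\Lambda|)\ \ge\ \tfrac12|Z^\Lambda|^2-\kappa .
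\]
As $\Lambda$ is bounded, localization and monotone convergence give
$\E\int_0^\tau|Z^\Lambda|^2dt<\infty$. Since
$|G|+|G^0|\le\kappa(1+|Z^\Lambda|)$, both $G$ and $G^0$ are square integrable on
$[0,\tau)$. By It\^o's formula,
\[
\log\det\bx_{\tau_n}=\int_0^{\tau_n}\tr\big(G-\tfrac12(G^0)^2\big)dt
+\int_0^{\tau_n}\tr G^0\,dW^0 ,
\]
and the right-hand side has a finite limit a.s. The left-hand side equals
$-\log n$ on $\{\tau_n<T\}$. So, almost surely, $\tau_n=T$ for large $n$. Thus
$\bx$ is invertible on $[0,T]$, and $\bp_T=2\hat P\bx_T$ gives
$\Lambda_T=\hat P$.

\emph{Uniqueness.} Let $\Lambda'$ be a bounded nonnegative solution. By (F1), the
homogeneous state equation with the feedback of $\Lambda'$ has a solution $x$
from any $x_0$. Call $\alpha$ the resulting control. By Lemma \ref{alg}(i),
$x\trans\Lambda'x+\int_0^\cdot\ell^0(x,\alpha)ds$ is a nonnegative local
martingale. Hence $\E\int_0^T\ell^0(x,\alpha)ds<\infty$, so that $\alpha\in\Ac$
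and $x\in\Sc^2$ by \eqref{coer}. By Lemma \ref{alg}(ii), $p=2\Lambda'x\in\Sc^2$
solves \eqref{opt}, and $p_T=2\hat Px_T$. Lemma \ref{open} forces $x=\bx x_0$ and
$p=\bp x_0$. Therefore $2\Lambda'\bx=\bp$, and $\Lambda'=\Lambda$.
\end{proof}

We return to the full problem. Let $\alpha^*$ be the minimizer of $\bar J$ for
$x_0=\E\xi_0$, with state $x^*$ and adjoint $p^*$. By Lemma \ref{reduce}(ii), it
is the unique minimizer of $J$. The last two equations are now solved by
subtraction.
\begin{itemize}
\item[(i)] \emph{The process $Y$ and the feedback.} Put $Y=p^*-2\Lambda x^*$.
This is an It\^o process in $\Sc^2$ with $Y_T=L$. Since $e^\Lambda=0$, Lemma
\ref{alg}(ii) gives $e^Y=0$, which is \eqref{Y}, together with
$\alpha^*=\hat a(x^*)$. The latter relation determines $\alpha^*$, because it
turns \eqref{x} into a linear equation covered by (F1).

\item[(ii)] \emph{The process $\chi$ and the value.} Put
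\[
c_t=\E_t\Big[\int_t^T\ell(x^*,\alpha^*)\,ds+g(x^*_T)\Big],\qquad
\chi=c-(x^*)\trans\Lambda x^*-Y\trans x^* .
\]
The martingale $c+\int_0^\cdot\ell(x^*,\alpha^*)ds$ is a stochastic integral
with respect to $W^0$. By Lemma \ref{alg}(i), $\chi$ is thus an It\^o process
with drift $-\Dc(x^*,\alpha^*)=-\Delta+\frac14R\trans\Gamma^{-1}R$. Since
$\chi_T=0$, it solves \eqref{chi}. At $t=0$ we get
$\bar J(\alpha^*)=x_0\trans\Lambda_0x_0+Y_0\trans x_0+\chi_0$.

\item[(iii)] \emph{Integrability of $\chi$.} Switching $\alpha^*$ to zero after
time $t$, on any event of $\Fc^0_t$, cannot lower the cost. With (F1) this gives
$c_t\le\kappa(|x^*_t|^2+\E_t\zeta)$. In the other direction,
$\ell\ge\ell^0-\kappa(|\gamma|+|M|)(|x|+|a|)$ and $g\ge-|L||x|$. Young's
inequality and \eqref{coer} then give $c_t\ge-\kappa(|x^*_t|^2+\E_t\zeta)$.
Hence
\[
|\chi_t|\le\kappa\big(|x^*_t|^2+|Y_t|^2+\E_t\zeta\big).
\]
So $\chi$ is of class (D). By Doob's inequality, $\chi\in\Sc^1$ if
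$\E[\zeta\log^+\zeta]<\infty$.

\item[(iv)] \emph{Uniqueness of $Y$ and $\chi$.} The difference $(y,z)$ of two
solutions of \eqref{Y} in $\Sc^2$ satisfies
$dy=-(G\trans y+(G^0)\trans z)dt+z\,dW^0$ and $y_T=0$. Then $\bx\trans y$ is a
local martingale in $\Sc^1$ that ends at $0$. It vanishes, and so does $y$, as
$\bx$ is invertible. The difference of two solutions of \eqref{chi} of class (D)
is a local martingale of class (D) that ends at $0$, so it vanishes too.
\end{itemize}
Each of $K,\Lambda,Y,\chi$ determines its own integrand. The proof of the
following theorem is therefore complete.

\begin{Theorem}\label{main}
Assume {\bf (H1)} and {\bf (H2$'$)}. The system \eqref{K},
\eqref{Lam}--\eqref{chi} has exactly one solution such that $K,\Lambda$ are
bounded, $\Lambda\ge0$, $Y\in\Sc^2$ and $\chi$ is of class {\rm(D)}. For this
solution, $K\ge0$, $\Gamma^{-1}$ is bounded and $Z^K,Z^\Lambda\in L^2$. Also
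$\chi\in\Sc^1$ whenever $\E[\zeta\log^+\zeta]<\infty$.

The control problem has a unique optimal control. This control and its state
$X^*$ are characterized by
\[
\alpha^*_t=-\Gamma_t^{-1}\big(U_t\trans\,\E[X^*_t|W^0]+\tfrac12R_t\big),
\]
and, with $x_0=\E\xi_0$,
\[
V_0=\E\big[(\xi_0-x_0)\trans K_0(\xi_0-x_0)\big]+x_0\trans\Lambda_0x_0
+Y_0\trans x_0+\chi_0 .
\]
\end{Theorem}

\section{Counterexamples}

This section is not used in the proof above. Each example satisfies the
hypotheses of \cite[Theorem 3.1]{pham} and contradicts its conclusion.
Coefficients that are not mentioned are zero.

\subsection{Degenerate control weight}\label{exdeg}

Assumption (H2) of \cite{pham} asks either that $N$ be uniformly positive, or
that $|F|\ge\delta$ and one of $P,Q$ be uniformly positive. For $d=1$, $m=2$,
$P=1$ and $F=(1,0)$, we find $K=1$ and $\Gamma=\operatorname{diag}(1,0)$, which
is singular. So $|F|\ge\delta$ must be read as a lower bound on $F\trans F$.

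Even with this reading, positivity of $Q$ is not enough. Take $d=m=T=1$,
$C=F=Q=L=1$ and $\xi_0=0$. Then $\Gamma_t=K_t=1-t$, and $\Gamma^{-1}$ is
unbounded. For $\alpha_t=-\frac1{2(1-t)}\mathbf 1_{t\le1-\varepsilon}$ we have
$|x_t|\le\frac12|\log(1-t)|$. Lemma \ref{reduce}, which uses only (H1), gives
\[
J(\alpha)=\int_0^1\big(x_t^2+(1-t)\alpha_t^2+\alpha_t\big)dt
\le\tfrac12-\tfrac14\log(1/\varepsilon).
\]
Thus $V_0=-\infty$, and there is no optimal control. More generally, when
$F^0=0$, condition (H2$'$) is necessary for $\Gamma^{-1}$ to be bounded.

\subsection{Integrability of $\chi$}

Take $d=m=1$, $N=P=1$ and $\gamma_t=\sqrt\eta\,\mathbf 1_{t>T/2}$, where
$\eta\ge0$ is $\Fc^0_{T/2}$-measurable, $\E\eta=1$ and
$\E[\eta\log^+\eta]=\infty$. Necessarily $K=\Lambda=1$ and $Y=0$. A solution
$\chi\in\Sc^1$ would equal $\frac T2\E_t\eta$ for $t\le T/2$. Let
$\eta^*=\sup_{t\le T/2}\E_t\eta$. The classical converse to Doob's inequality
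applies: for $\lambda\ge1$, optional stopping gives
\[
\lambda\,\Pb(\eta^*\ge\lambda)=\E[\eta;\eta^*\ge\lambda]\ge\E[\eta;\eta\ge\lambda].
\]
Integrating against $d\lambda/\lambda$ over $[1,\infty)$ yields
$\E\eta^*\ge\E[\eta\log^+\eta]=\infty$. So no solution has $\chi\in\Sc^1$.

\subsection{A second bounded solution}

Bounded solutions of quadratic BSDE systems need not be unique; see \cite{wang}
for a different system. This also happens for \eqref{Lam}, even with $N\ge I$.
Let $d=m=2$, with only $N$ and $F^0$ nonzero. We may take $K=0$, $Y=0$, $\chi=0$,
and \eqref{Lam} reads
\begin{equation}\label{ex}
d\Lambda=Z^\Lambda F^0\,\Gamma^{-1}(F^0)\trans Z^\Lambda\,dt+Z^\Lambda dW^0,
\qquad\Lambda_T=0 .
\end{equation}
One solution is $\Lambda=0$. For another, consider the reflection
$S=S_\theta=\left(\begin{smallmatrix}\cos\theta&\sin\theta\\
\sin\theta&-\cos\theta\end{smallmatrix}\right)$. Its derivatives in $\theta$
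satisfy $S^2=(S')^2=I$, $S'SS'=-S$ and $S''=-S$. Split $[0,T)$ into infinitely
many consecutive intervals. Starting from $r_0=1$ and $\theta_0=0$, alternate the
following two rules on the successive intervals $[t_1,t_2]$.
\begin{itemize}
\item[(1)] Keep $\theta$ fixed, and set $F^0=0$ and
$r_t=2r_{t_1}\Pb(W^0_{t_2}>W^0_{t_1}|\Fc^0_t)$. Thus $r$ is a martingale that ends
at $0$ or at $2r_{t_1}$.
\item[(2)] Set $d\theta=\nu\,dW^0$ and $dr=-\frac12\nu^2r\,dt$, where
$\nu^2(t_2-t_1)=2\log2$, so that $r$ is halved. Set $F^0=(I-S)/\sqrt{2r}$ if
$r>0$, in which case $1\le r\le2$, and $F^0=0$ otherwise.
\end{itemize}
After $k$ cycles, $r=1$ with probability $2^{-k}$, and $r=0$ otherwise. So $r$ is
absorbed at $0$ before $T$ a.s. Define
\[
\Lambda=-r(2I+S_\theta),\qquad N=I-F^0\Lambda F^0 .
\]
The processes $\Lambda,F^0,N$ are bounded, $N\ge I$, $\Gamma=I$ and
$\Lambda_T=0$. Under rule (1), $\Lambda$ is a martingale and $F^0=0$. Under rule
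(2), $Z^\Lambda=-r\nu S'$, and the drift of $\Lambda$ is
\[
\nu^2r(I+S)=\nu^2r\,S'(I-S)S'=Z^\Lambda F^0(F^0)\trans Z^\Lambda .
\]
Hence \eqref{ex} holds. The $k$-th cycle contributes at most $\kappa2^{-k}$ to
$\E\int_0^T|Z^\Lambda|^2dt$, so $Z^\Lambda\in L^2$. This solution meets all the
integrability conditions imposed in \cite{pham}, and yet
$\Lambda_0=-\operatorname{diag}(3,1)$. The condition $\Lambda\ge0$ therefore
cannot be dropped from Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{bc} A. Bain and D. Crisan, \emph{Fundamentals of Stochastic Filtering},
Springer, 2009.

\bibitem{bismut} J.-M. Bismut, Linear quadratic optimal stochastic control with
random coefficients, \emph{SIAM J. Control Optim.} 14 (1976), 419--444.

\bibitem{bdhps} P. Briand, B. Delyon, Y. Hu, E. Pardoux and L. Stoica, $L^p$
solutions of backward stochastic differential equations, \emph{Stochastic
Process. Appl.} 108 (2003), 109--129.

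\bibitem{epq} N. El Karoui, S. Peng and M.-C. Quenez, Backward stochastic
differential equations in finance, \emph{Math. Finance} 7 (1997), 1--71.

\bibitem{hfg} O. Hounkpe, D. Firoozi and S. Gao, A decomposition method for LQ
conditional McKean-Vlasov control problems with random coefficients,
arXiv:2604.12114, 2026.

\bibitem{hp} Y. Hu and S. Peng, Solution of forward-backward stochastic
differential equations, \emph{Probab. Theory Related Fields} 103 (1995),
273--283.

\bibitem{kt} M. Kohlmann and S. Tang, Minimization of risk and linear quadratic
optimal control theory, \emph{SIAM J. Control Optim.} 42 (2003), 1118--1142.

\bibitem{lt} X. Lin and N. Touzi, Ergodic linear-quadratic optimal control with
stochastic coefficients, arXiv:2610.30219, 2026.

\bibitem{pham} H. Pham, Linear quadratic optimal control of conditional
McKean-Vlasov equation with random coefficients and applications,
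arXiv:1604.06609, 2016.

\bibitem{protter} P. Protter, \emph{Stochastic Integration and Differential
Equations}, 2nd ed., Springer, 2005.

\bibitem{ry} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian
Motion}, 3rd ed., Springer, 1999.

\bibitem{sxy} J. Sun, J. Xiong and J. Yong, Indefinite stochastic
linear-quadratic optimal control problems with random coefficients: closed-loop
representation of open-loop optimal controls, \emph{Ann. Appl. Probab.} 31
(2021), 460--499.

\bibitem{tang03} S. Tang, General linear quadratic optimal stochastic control
problems with random coefficients: linear stochastic Hamilton systems and
backward stochastic Riccati equations, \emph{SIAM J. Control Optim.} 42 (2003),
53--75.

\bibitem{tang15} S. Tang, Dynamic programming for general linear quadratic
optimal stochastic control with random coefficients, \emph{SIAM J. Control
Optim.} 53 (2015), 1082--1106.

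\bibitem{wang} S. Wang, Universal existence and generic uniqueness for quadratic
BSDE systems in a two-player stochastic differential game, arXiv:2609.29762,
2026.

\bibitem{yong} J. Yong, Linear-quadratic optimal control problems for mean-field
stochastic differential equations, \emph{SIAM J. Control Optim.} 51 (2013),
2809--2838.

\end{thebibliography}

\end{document}
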